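\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hyp}{\mbox{-}}
\newcommand{\LPP}{\mathsf{LPP}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}
\newcommand{\PCAo}{\Pi^1_1\hyp\mathsf{CA}_0}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\RB}{\mathrm{R}\Delta^0_k\beta\hyp\RFN}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TJ}{\mathrm{TJ}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\leT}{\leq_{\mathrm{T}}}

\title{Omega-models of transfinite inductions\\ from a single relative leftmost path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
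\maketitle

\begin{abstract}
We give a short proof of Suzuki's theorem that, over $\RCAo$, Towsner's $\Sigma^0_k$ relative leftmost path principle is equivalent to the omega-model reflection of $\Pi^1_{k+1}$ transfinite induction. The model is read off from the columns of a single path, and neither direction passes through an auxiliary model. The proof also covers the case $k=1$, which Suzuki left open.
\end{abstract}

\section{Introduction}

Several $\Pi^1_2$ theorems of countable combinatorics have natural proofs that choose a minimal object and therefore use $\PCAo$. No $\Pi^1_2$ statement is equivalent to $\PCAo$, so such theorems call for weaker axioms. Towsner \cite{Towsner} obtained these axioms by weakening the statement that every ill-founded tree has a leftmost path. His principle $\Sigma^0_k\LPP$ only asks for a path $g$ such that no path to the left of $g$ is $\Sigma^0_k$ in $g$ and the tree.

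Towsner bounded these principles from both sides by transfinite induction, leaving a gap between the bounds. Building on \cite{SYpi12}, Freund \cite{Freund} and Suzuki \cite{Suzuki} independently characterized the arithmetical version by $\omega$-models of full transfinite induction. Suzuki also closed the gap at the finite levels $k>1$, and left the case $k=1$ open. His theorem is quoted with the same restriction in the recent paper \cite{Ichikawa}.

We reprove Suzuki's theorem and remove the restriction. That is, for every $k>0$ we show that the following are equivalent over $\RCAo$:
\begin{itemize}
  \item $\Sigma^0_k\LPP$,
  \item every set belongs to a $\Delta^0_k\beta$-model with computable realizers,
  \item every set belongs to an $\omega$-model of $\Pi^1_{k+1}\hyp\TI$,
  \item every set belongs to an $\omega$-model of $\Delta^0_k(\Pi^1_1)\hyp\TI$.
\end{itemize}

The proof in \cite{Suzuki} has two substantial steps. To get a model from a path, it imports from \cite{SYpi12} a tree whose leftmost path computes a hyperjump. It then forms an auxiliary model of $\RCAo$ and carries out the $\beta$-model construction of \cite[Lemma VII.2.9]{Simpson} inside that model. We replace all of this by one tree with two defining conditions, whose relative leftmost path already lists the sets of the desired model. To get a path from a model, the proof in \cite{Suzuki} forms a second auxiliary model out of definable sets, and proves closure and conservation lemmas for it. We replace this by one instance of transfinite induction.

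Our tree combines two known ideas. Listing witnesses for all $\Sigma^1_1$ statements about earlier members of the list is the idea of \cite[Lemma VII.2.9]{Simpson}. Marking a claim by the value $0$, and moving left by making a new claim and withdrawing later ones, is Towsner's method \cite[Theorems 4.1--4.3]{Towsner}. He credits the simplest instance of it to Simpson. Towsner's Theorem 4.3 also reads a model off a path, but it uses a rank function on formulas and separate clauses for connectives, quantifiers and descending sequences, and it does not reach the exact level. The point here is that a single kind of clause does all this work at the exact level. The two easy implications, Lemmas \ref{lem:TI} and \ref{lem:classes}, follow \cite{Suzuki}, and we include their proofs.

\subsection*{Structure of this paper}
Section 2 fixes the definitions and the textbook facts that we use. Section 3 contains the proof of the equivalences. Section 4 records the corresponding statement for Weihrauch reducibility.

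\section{Coded omega-models}

Our general reference is \cite{Simpson}. Throughout, $k\in\omega$ and $k>0$. We use the pairing function $\langle i,j\rangle=(i+j)^2+i$, which is injective, increasing in each argument, and never smaller than its arguments. We write $\TJ$ for the Turing jump, $\Phi_e$ for the $e$-th Turing functional, and $\chi_Y$ for the characteristic function of $Y$. We fix a universal $\Pi^0_2$ formula
\[
  \pi^0_2(e,x,A,Y)\ \equiv\ \forall u\,\exists v\,\theta(e,x,u,v,A,Y),
\]
where $\theta$ is $\Sigma^0_0$.

\begin{definition}[$\RCAo$]
A set $\M$ is viewed as the \emph{coded $\omega$-model} whose sets are $\M_i=\{u:\langle i,u\rangle\in\M\}$, and $X\in\M$ means $\exists i\,(X=\M_i)$. It is a \emph{jump ideal} if it is closed under $\TJ$, under $\oplus$, and downwards under $\leT$. For a theory $\mathsf{T}$, the statement $\RFN(\mathsf{T})$ says that every set belongs to a coded $\omega$-model of $\ACAo+\mathsf{T}$.
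\end{definition}

The next notions come from \cite{SYfp,Suzuki}.

\begin{definition}[$\RCAo$]
A jump ideal $\M$ is a \emph{$\Delta^0_k\beta$-model} if every $\Pi^0_2$ formula with parameters from $\M$ that holds of some $Y\leT\TJ^{k-1}(\M)$ holds of some $Y\in\M$. Total functions $f_{\TJ},f_\oplus,f_{\Sigma^1_1}$ are \emph{realizers} for $\M$ if
\begin{gather*}
  \M_{f_{\TJ}(i)}=\TJ(\M_i),\qquad \M_{f_\oplus(i,j)}=\M_i\oplus\M_j,\\
  \exists j\,\pi^0_2(e,x,\M_i,\M_j)\ \to\ \pi^0_2\bigl(e,x,\M_i,\M_{f_{\Sigma^1_1}(e,x,i)}\bigr)
\end{gather*}
hold for all arguments. The statement $\RB$ says that every set belongs to a $\Delta^0_k\beta$-model with computable realizers.
\end{definition}

\begin{definition}
Put $\Pi^0_0(\Pi^1_1)=\Pi^1_1$. The classes $\Pi^0_{j+1}(\Pi^1_1)$ and $\Sigma^0_{j+1}(\Pi^1_1)$ consist of the formulas $\forall x\,\psi$ and $\exists x\,\psi$ respectively, where $\psi$ is built from $\Pi^0_j(\Pi^1_1)$ formulas by connectives and bounded quantifiers.

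For a class $\Gamma$, the schema $\Gamma\hyp\TI$ says that for every $\varphi\in\Gamma$ (with parameters) and every well-order $W$ with field $|W|$,
\[
  \forall a\in|W|\,\bigl(\forall b<_W a\ \varphi(b)\to\varphi(a)\bigr)\ \to\ \forall a\in|W|\ \varphi(a).
\]
The schema $\Delta^0_k(\Pi^1_1)\hyp\TI$ says this for $\varphi\in\Pi^0_k(\Pi^1_1)$, under the hypothesis $\forall a\,(\varphi(a)\leftrightarrow\psi(a))$ for some $\psi\in\Sigma^0_k(\Pi^1_1)$.
\end{definition}

Note that induction for $\varphi$ along $W$ fails exactly when $\varphi$ has a counterexample in $|W|$ but no $W$-least one.

We use the following standard facts. Recall that $\ACAp$ is $\ACAo$ together with the existence of the $\omega$-th jump of every set.
\begin{itemize}
  \item[(F1)] (Post's theorem, in $\ACAo$.) A set is c.e.\ in $\TJ^{k-1}(A)$ iff it is $\Sigma^0_k$ in $A$. It is computable from $\TJ^{k-1}(A)$ iff it is both $\Sigma^0_k$ and $\Pi^0_k$ in $A$. The truth of $\pi^0_2(e,x,A,Y)$ is uniformly computable from $\TJ^2(A\oplus Y)$.
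  \item[(F2)] Over $\ACAo$, every $\Sigma^1_1$ formula is equivalent to one of the form $\exists Y\,\psi$ with $\psi\in\Pi^0_2$ \cite[Lemma V.1.4]{Simpson}.
  \item[(F3)] Over $\ACAo$, a tree has no path iff its Kleene--Brouwer order is a well-order \cite[Lemma V.1.3]{Simpson}.
  \item[(F4)] Over $\ACAp$, every coded $\omega$-model has a full satisfaction relation. It satisfies full induction, and it satisfies $\ACAo$ iff it is a jump ideal.
\end{itemize}
The following familiar observation makes (F4) available whenever we need it.

\begin{lemma}[$\RCAo$]\label{lem:plus}
Each of $\RB$ and $\RFN(\mathsf{T})$ implies $\ACAp$.
\end{lemma}
\begin{proof}
Under either assumption, every set $X$ is a member $\M_i$ of some $\M$ that is closed under $\TJ$. Thus every set has a jump, and $\ACAo$ holds. Hence the function $J(m)=\min\{j:\M_j=\TJ(\M_m)\}$ exists, and $\langle\M_{J^m(i)}\rangle_{m\in\N}$ is the $\omega$-th jump of $X$.
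\end{proof}

\section{The equivalences}

We write $[T]$ for the set of paths of a tree $T\subseteq\N^{<\N}$, and $\sigma\prec h$ when $\sigma$ is an initial segment of $h$. A function $h$ is \emph{to the left of} $g$ if $h\neq g$ and $h(m)<g(m)$ at the first $m$ where they differ.

\begin{definition}[\cite{Towsner}]
A path $g\in[T]$ is \emph{$\Sigma^0_k$-leftmost} if no path of $T$ that is $\Sigma^0_k$ in $T\oplus g$ is to the left of $g$. The principle $\Sigma^0_k\LPP$ says that every ill-founded tree has such a path.
\end{definition}

Paths are total functions. So in $\ACAo$ the competing paths are exactly those computable from $\TJ^{k-1}(T\oplus g)$, by (F1). In $\RCAo$ we only use that they include the paths computable from $g$.

We begin with the tree. A \emph{requirement} is a number $n=\langle e,x,i,j\rangle+1$. A set $Y$ \emph{meets $n$ over $\M$} if $\pi^0_2(e,x,\M_i\oplus\M_j,Y)$ holds. Since $i,j<n$, this depends only on the sets of $\M$ with index below $n$. By universality, any $\Pi^0_2$ condition on $Y$ with set parameters $\M_i,\M_j$ is expressed by a requirement. This requirement is a primitive recursive function of $i$, $j$ and the number parameters of the condition.

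We split a function $g:\N\to\N$ into columns $g_n(u)=g(\langle n,u\rangle)$, and define $\M^g\leT g$ by
\[
  \M^g_n=\{u: g_n(u+1)\text{ is odd}\}.
\]
The remaining entry $g_n(0)$ serves as a flag: the value $0$ claims that $\M^g_n$ meets $n$.

\begin{definition}[$\RCAo$]
For a set $X$, let $T_X$ be an $X$-computable tree whose paths are exactly the functions $g$ such that
\begin{itemize}
  \item[(a)] $\M^g_0=X$, and
  \item[(b)] for every requirement $n=\langle e,x,i,j\rangle+1$ with $g_n(0)=0$,
  \[
    \forall u\ \exists v\leq g_n(u+1)\ \ \theta(e,x,u,v,\M^g_i\oplus\M^g_j,\M^g_n).
  \]
\end{itemize}
\end{definition}

Such a tree exists because (a) and (b) are $\Pi^0_1$ in $g$ and $X$: take the strings $\sigma$ from which no violation can be found in $|\sigma|$ steps. It is ill-founded, since we can put $g_0(u+1)=\chi_X(u)$ and give $g$ the value $1$ everywhere else.

\begin{lemma}[$\RCAo$]\label{lem:tree}
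Let $g\in[T_X]$ and let $n$ be a requirement.
\begin{enumerate}
  \item If $g_n(0)=0$, then $\M^g_n$ meets $n$ over $\M^g$.
  \item If $g_n(0)>0$ and $Y$ meets $n$ over $\M^g$, then $T_X$ has a path $h\leT g\oplus Y$ to the left of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate from (b). For the second, write $n=\langle e,x,i,j\rangle+1$, and let $s(u)$ be the least $v$ with $\theta(e,x,u,v,\M^g_i\oplus\M^g_j,Y)$. Then $s$ is total and $s\leT g\oplus Y$. Let $h$ agree with $g$ except that
\[
  h_n(0)=0,\qquad h_n(u+1)=2s(u)+\chi_Y(u),\qquad h_m(0)=1\ \text{ for all } m>n.
\]
The columns below $n$ are unchanged, so $h$ satisfies (a), and it satisfies (b) below $n$. It satisfies (b) at $n$, because $\M^h_n=Y$ and $s(u)\leq h_n(u+1)$. Above $n$, condition (b) is vacuous. Hence $h\in[T_X]$. The least position that we have redefined is $\langle n,0\rangle$, and $h_n(0)=0<g_n(0)$. So $h$ is to the left of $g$.
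\end{proof}

\begin{lemma}[$\RCAo$]\label{lem:model}
$\Sigma^0_k\LPP$ implies $\RB$.
\end{lemma}
\begin{proof}
Given $X$, let $g$ be a $\Sigma^0_k$-leftmost path of $T_X$. Put $\M=\M^g$, so that $\M_0=X$ and $\M\leT g$.

Let $n(x,i)$ be the requirement expressing ``$x\in\TJ(\M_i)$'', a condition in which $Y$ does not occur. Lemma \ref{lem:tree}, with $Y=\varnothing$, gives
\[
  x\in\TJ(\M_i)\ \leftrightarrow\ g_{n(x,i)}(0)=0.
\]
Thus $\TJ(\M_i)$ exists and is computable from $g$. Since $X$ was arbitrary, $\ACAo$ holds. Now Lemma \ref{lem:tree} gives, for every requirement $n$:
\begin{equation}
  \text{if some $Y\leT\TJ^{k-1}(g)$ meets $n$ over $\M$, then so does $\M_n$.}\tag{$*$}
\end{equation}

Consider the $\Pi^0_2$ conditions
\[
  Y=\TJ(\M_i),\qquad Y=\M_i\oplus\M_j,\qquad \chi_Y=\Phi_x^{\M_i}.
\]
Each has at most one solution, and that solution is computable from $g$. By $(*)$ it equals $\M_n$, where $n$ is the requirement expressing the condition. Hence $\M$ is a jump ideal, and the requirements for the first two conditions serve as $f_{\TJ}(i)$ and $f_\oplus(i,j)$.

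Finally, let $f_{\Sigma^1_1}(e,x,i)$ be the requirement expressing $\pi^0_2(e,x,\M_i,Y)$. Suppose that this condition has a solution $Y\leT\TJ^{k-1}(\M)$, as it does in particular when it has a solution in $\M$. By $(*)$, the set $\M_{f_{\Sigma^1_1}(e,x,i)}$ is a solution. So $f_{\Sigma^1_1}$ is the third realizer. Since $\M$ is closed under $\oplus$, every $\Pi^0_2$ formula with parameters from $\M$ can be put in this form, so $\M$ is a $\Delta^0_k\beta$-model. All three realizers are primitive recursive.
\end{proof}

The next two lemmas only count quantifiers.

\begin{lemma}[$\ACAp$]\label{lem:TI}
A $\Delta^0_k\beta$-model $\M$ with computable realizers satisfies $\Pi^1_{k+1}\hyp\TI$.
\end{lemma}
\begin{proof}
First, $\Sigma^1_1$ truth in $\M$ is computable from $\M$. By (F2) and $f_\oplus$, it suffices to decide whether $\M\models\exists Y\,\pi^0_2(e,x,\M_i,Y)$. This is equivalent to $\pi^0_2(e,x,\M_i,\M_j)$ for $j=f_{\Sigma^1_1}(e,x,i)$. By (F1) we can decide that from $\TJ^2(\M_i\oplus\M_j)$, which is the set of $\M$ with index $f_{\TJ}(f_{\TJ}(f_\oplus(i,j)))$.

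Now suppose that, in $\M$, induction for a $\Pi^1_{k+1}$ formula $\varphi$ fails along a linear order $W$. Then
\[
  C=\{a\in|W|:\M\models\lnot\varphi(a)\}
\]
is nonempty and has no $W$-least element. The formula $\lnot\varphi$ consists of $k$ alternating set quantifiers, beginning with $\exists$, followed by a $\Sigma^1_1$ or $\Pi^1_1$ formula. Over $\M$ these $k$ quantifiers range over indices. So $C$ is $\Sigma^0_k$ in $\M$, and hence c.e.\ in $\TJ^{k-1}(\M)$.

Start at any element of $C$, and repeatedly search the enumeration of $C$ for a $W$-smaller one. This gives a descending sequence computable from $\TJ^{k-1}(\M)$. Being the graph of a descending sequence in $W$ is a $\Pi^0_2$ condition, so $\M$ contains such a sequence. Thus $\M\models\lnot\WO(W)$.
\end{proof}

\begin{lemma}[$\ACAp$]\label{lem:classes}
In a coded $\omega$-model of $\ACAo$, every $\Pi^0_k(\Pi^1_1)$ formula is equivalent to a $\Pi^1_{k+1}$ formula.
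\end{lemma}
\begin{proof}
The model satisfies full induction, and hence finite choice:
\[
  \forall x<y\ \exists Y\ \psi(x,Y)\ \leftrightarrow\ \exists Y\ \forall x<y\ \psi(x,Y_x).
\]
This equivalence and its dual move bounded quantifiers past set quantifiers. Together with the usual prenex rules and contraction of like quantifiers, they show that each $\Pi^1_m$ is closed under $\land$, $\lor$, bounded quantifiers and $\forall x$, up to equivalence in the model.

We show $\Pi^0_j(\Pi^1_1)\subseteq\Pi^1_{j+1}$ by induction on $j$. The case $j=0$ is the definition. If the claim holds for $j$, then the $\Pi^0_j(\Pi^1_1)$ formulas and their negations are $\Pi^1_{j+2}$. After negations are pushed inwards, a $\Pi^0_{j+1}(\Pi^1_1)$ formula is built from these by the operations just listed. So it is $\Pi^1_{j+2}$ as well.
\end{proof}

It remains to return from models to paths.

\begin{lemma}[$\ACAp$]\label{lem:path}
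$\RFN(\Delta^0_k(\Pi^1_1)\hyp\TI)$ implies $\Sigma^0_k\LPP$.
\end{lemma}
\begin{proof}
Let $T$ be a tree with a path $p$, and let $\M$ be a model of $\ACAo+\Delta^0_k(\Pi^1_1)\hyp\TI$ that contains $T\oplus p$. As in \cite{SYfp,Suzuki}, put
\[
  S=\{\sigma:\M\models\exists q\in[T]\ (\sigma\prec q)\}.
\]
This is a nonempty subtree of $T$ without leaves. Let $g\leT S$ be the path that always takes the least immediate successor in $S$. We claim that $g$ is a $\Sigma^0_k$-leftmost path of $T$.

Suppose that $h\leT\TJ^{k-1}(T\oplus g)$ is a path of $T$ to the left of $g$. Let $\sigma$ be the shortest initial segment of $h$ that is not an initial segment of $g$. By the choice of $g$, we have $\sigma\notin S$. Let $L\in\M$ be the Kleene--Brouwer order on the nodes of $T$ that extend $\sigma$, including $\sigma$ itself. Then $\M\models\WO(L)$ by (F3).

The set $\{\tau:\tau\not\prec h\}$ is computable from $\TJ^{k-1}(T\oplus S)$. By (F1) it has both a $\Sigma^0_k$ and a $\Pi^0_k$ definition from $T$ and $S$. Substituting the $\Sigma^1_1$ definition of $S$ into these, we see that ``$\tau\not\prec h$'' is $\Delta^0_k(\Pi^1_1)$ over $\M$. So induction along $L$ holds for it. But $\sigma$ is a counterexample, and there is no $L$-least counterexample, because each initial segment of $h$ lies above the next one in the Kleene--Brouwer order. This is a contradiction.
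\end{proof}

\begin{theorem}\label{thm:main}
For every $k\in\omega$ with $k>0$, the following are equivalent over $\RCAo$:
\begin{enumerate}
  \item $\Sigma^0_k\LPP$,
  \item $\RB$,
  \item $\RFN(\Pi^1_{k+1}\hyp\TI)$,
  \item $\RFN(\Delta^0_k(\Pi^1_1)\hyp\TI)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:model} gives $(1)\to(2)$. Each of $(2)$, $(3)$ and $(4)$ implies $\ACAp$ by Lemma \ref{lem:plus}. Hence Lemmas \ref{lem:TI}, \ref{lem:classes} and \ref{lem:path} give $(2)\to(3)$, $(3)\to(4)$ and $(4)\to(1)$ respectively.
\end{proof}

\begin{remark}
The implication left open in \cite{Suzuki} is $(1)\to(2)$ for $k=1$. The argument there bounds the jump of a set of the model by the jump of the path, which needs $k>1$. In Lemma \ref{lem:model} the path itself computes these jumps. In particular, $\Sigma^0_1\LPP$ is equivalent to $\RFN(\Pi^1_2\hyp\TI)$.
\end{remark}

\begin{remark}
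The theorem remains true if $\Delta^0_k(\Pi^1_1)\hyp\TI$ is restricted to formulas whose two forms are \emph{provably} equivalent. Only the last paragraph of the proof of Lemma \ref{lem:path} changes. Write $h=\Phi^Z_e$ with $Z=\TJ^{k-1}(T\oplus S)$. For a binary string $\rho$, let $\tau_\rho$ be the initial segment of the output that $\Phi_e$ produces from the oracle $\rho$ in $|\rho|$ steps. Order the strings $\rho$ with $\tau_\rho\in|L|$ by comparing $\tau_\rho$ in $L$, breaking ties by the code of $\rho$. This is a well-order in $\M$. The initial segments of $Z$ in its field form a nonempty set without a least element, so induction fails for ``$\rho\not\prec Z$''. This formula is built from $\Pi^0_{k-1}(\Pi^1_1)$ formulas by connectives and bounded quantifiers. A dummy quantifier therefore puts it in either of $\Sigma^0_k(\Pi^1_1)$ and $\Pi^0_k(\Pi^1_1)$.
\end{remark}

\section{Weihrauch degrees}

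The construction of $T_X$ is uniform, so it also gives a Weihrauch reduction. Recall that $\mathsf{P}\leq_{\mathrm{W}}\mathsf{Q}$ if one Turing functional turns each input of $\mathsf{P}$ into an input of $\mathsf{Q}$, and another turns the original input together with any output of $\mathsf{Q}$ into an output of $\mathsf{P}$. We consider two problems from \cite{Suzuki}, with the convention that the input of the second is given the index $0$ in the model.

\begin{definition}
The problem $\Sigma^0_k\LPP$ takes a tree $T$ and a path $p\in[T]$. It returns a path $g\in[T]$ such that no path $h\leT\TJ^{k-1}(T\oplus p\oplus g)$ of $T$ is to the left of $g$. The problem $\RB$ takes a set $X$. It returns a $\Delta^0_k\beta$-model $\M$ with $\M_0=X$, together with computable realizers.
\end{definition}

The following equivalence is proved in \cite{Suzuki} for $k>1$.

\begin{theorem}
For every $k>0$, the problems $\Sigma^0_k\LPP$ and $\RB$ are Weihrauch equivalent.
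\end{theorem}
\begin{proof}
From $X$ we uniformly compute $T_X$ and a path of it. If $g$ is an output of $\Sigma^0_k\LPP$ for this input, then $\M^g$ is as required by the proof of Lemma \ref{lem:model}. Its realizers depend on neither $X$ nor $g$.

For the converse we argue as in \cite{Suzuki}. Given $T$ and $p$, let $\M$ be an output for $T\oplus p$, and define $S$ and $g$ as in Lemma \ref{lem:path}. By the first paragraph of the proof of Lemma \ref{lem:TI}, both are uniformly computable from $\M$ and its realizers. In particular $T\oplus p\oplus g\leT\M$. Since $\M$ is a $\Delta^0_k\beta$-model, every path $h\leT\TJ^{k-1}(\M)$ of $T$ has all its initial segments in $S$. So no such path is to the left of $g$.
\end{proof}

\end{document}
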